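\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\fH}{\mathfrak H}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{\restriction}
\DeclareMathOperator{\Coll}{Coll}

\title{A short proof of Corson reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah and Magidor proved that, after the Levy collapse of a supercompact cardinal to~$\aleph_2$ or under Martin's Maximum, Corson compactness is decided by the continuous images of weight at most~$\aleph_1$. We give a short proof that treats both cases at once. Its topological prerequisites are Urysohn's lemma, partitions of unity and the Stone--Weierstrass theorem.
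\end{abstract}

\maketitle

The theorem proved in this note is due to Farah and Magidor \cite{FM}, and so is the plan of reflecting a stationary set of countable models that fail to `split' a space. The splitting condition already appears in Bandlow's characterization of Corson compacta \cite{Ba}, which was reproved and extended by Bonnet, Kubi\'s and Todor\v cevi\'c \cite[\S 2.1]{BKT}. What we offer is a shorter argument, in which no theorem about Corson compacta is quoted.

For a set $\Gamma$, let $\Sigma(\Gamma)$ be the subspace of $\bbR^\Gamma$ consisting of the points with only countably many nonzero coordinates. A compact Hausdorff space is \emph{Corson} if it embeds into some $\Sigma(\Gamma)$.\footnote{One may use $[0,1]$ in place of $\bbR$, as in \cite[Lemma~1.3]{FM}, since $\bbR$ embeds into $[0,1]^2$ with $0$ going to $(0,0)$. Numbered references to \cite{FM} and \cite{BKT} are to the arXiv versions.}

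Some hypothesis beyond ZFC is needed in the theorem below. From a non-reflecting stationary set of ordinals of countable cofinality in $\omega_2$, Magidor and Plebanek \cite{MP} constructed a counterexample to its conclusion.

\begin{theorem}[Farah--Magidor]\label{T.1}
Assume Martin's Maximum, or work in the extension by $\Coll(\aleph_1,{<}\kappa)$ of a model in which $\kappa$ is supercompact. Then a compact Hausdorff space is Corson if and only if each of its Hausdorff continuous images of weight at most $\aleph_1$ is Corson.
\end{theorem}

Two changes account for the saving. First, we attach to a model $M$ the algebra of functions that can be approximated on $X\cap M$ by functions from~$M$. Splitting can then be checked on generators, and the reflection step involves no convergent sequences. The preliminary proof that $X$ is Fr\'echet, for which \cite{FM} uses the Continuum Hypothesis, is no longer needed.

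Second, the recursions in \cite[Lemma~3.4]{FM} and \cite[Theorem~2.10]{BKT} collapse a retract to a point at each step, and so they depend on preservation under continuous images. We take differences along consecutive retractions instead, as is done with projections in Banach spaces following Amir and Lindenstrauss \cite{AL}. The embedding is then given by one formula. The `if' direction becomes independent of the theorem of Gul'ko \cite{Gu} and Michael--Rudin \cite{MR} that continuous images of Corson compacta are Corson. That theorem, which gives the `only if' direction, is proved along the way.

\section{Corson compacta and continuous functions}

The letters $X$ and $Y$ denote compact Hausdorff spaces, and $C(X)$ is the algebra of real continuous functions on $X$ with the supremum norm. A family $\cA\subseteq C(X)$ \emph{generates} the least closed unital subalgebra that includes it. It is \emph{point-countable} if $\{a\in\cA: a(x)\neq 0\}$ is countable for each $x\in X$.

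\begin{lemma}\label{L.generators}
If $X$ is Corson, then $C(X)$ is generated by a point-countable family.
\end{lemma}

\begin{proof}
Embed $X$ into some $\Sigma(\Gamma)$ and apply the Stone--Weierstrass theorem to the coordinate functions.
\end{proof}

Recall that $X$ is \emph{countably tight} if every point in the closure of a set $Z\subseteq X$ is in the closure of a countable subset of $Z$.

\section{Elementary submodels}

Let $\theta\geq\aleph_2$ be a regular cardinal such that $H_\theta$ contains the spaces under discussion, their algebras of continuous functions, and the power sets of these. By $X\in M$ we mean that $M$ contains $X$ together with its topology.

\begin{definition}
Let $M\prec H_\theta$ be countable, with $X\in M$. By $A_M$ we denote the set of all $f\in C(X)$ such that for each $\e>0$ some $g\in C(X)\cap M$ satisfies
\[
|f-g|\leq\e\quad\text{on }X\cap M.
\]
We say that $M$ \emph{splits} $X$ if $A_M=C(X)$.

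A \emph{splitting structure} for $X$ is an expansion $\fH$ of $(H_\theta,\in)$, in a countable language, all of whose countable elementary submodels contain $X$ and split~$X$.
\end{definition}

\begin{lemma}\label{L.algebra}
The set $A_M$ is a closed unital subalgebra of $C(X)$. It contains every function in $C(X)\cap M$ and every function in $C(X)$ that vanishes on $X\cap M$.
\end{lemma}

\begin{proof}
The set $C(X)\cap M$ is a ring containing the rational constants. The closure of its image under the restriction map $C(X)\to\ell_\infty(X\cap M)$ is therefore a closed unital subalgebra, and $A_M$ is the preimage of this subalgebra.
\end{proof}

The next lemma is needed only for the `only if' direction of Theorem~\ref{T.1}. Compare \cite[Lemmas~2.12 and~2.14]{BKT}, which follow \cite{Ba}.

\begin{lemma}\label{L.image}
If $X$ is Corson and $\pi\colon X\to Y$ is a continuous surjection, then $Y$ has a splitting structure.
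\end{lemma}

\begin{proof}
Let $\cA$ be a point-countable family generating $C(X)$. It suffices to show that each countable $M\prec H_\theta$ containing $X$, $Y$, $\pi$ and $\cA$ splits $Y$.

For $x\in X\cap M$, the countable set $\{a\in\cA:a(x)\neq0\}$ is an element of $M$, hence a subset of $M$. So each $a\in\cA$ belongs to $M$ or vanishes on $X\cap M$. By Lemma~\ref{L.algebra}, $M$ splits $X$.

Given $f\in C(Y)$ and a rational $\e>0$, take $g\in C(X)\cap M$ with $|f\circ\pi-g|\leq\e$ on $X\cap M$. The implication
\[
\pi(x)=\pi(x')\ \Rightarrow\ |g(x)-g(x')|\leq2\e
\]
holds on $X\cap M$, and by elementarity on $X$. For $y\in Y$ let $c_y$ be a value of $g$ on $\pi^{-1}(y)$. Then $U_y=Y\setminus\pi[\{x:|g(x)-c_y|\geq3\e\}]$ is an open neighbourhood of $y$. Take a partition of unity $(u_i)$ subordinate to a finite subcover $(U_{y_i})$. The function $h=\sum_i c_{y_i}u_i$ satisfies $\|h\circ\pi-g\|\leq3\e$, and by elementarity so does some $h'\in C(Y)\cap M$. Then $|f-h'|\leq4\e$ on $\pi[X\cap M]=Y\cap M$.
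\end{proof}

For $N\prec H_\theta$ of any cardinality we write $X_N=\overline{X\cap N}$. The conclusions of the following lemma are known (see \cite[Proposition~2.11 and Lemma~2.13]{BKT} and \cite[Lemma~3.3]{FM}), and they follow quickly from our definition.

\begin{lemma}\label{L.retraction}
Let $\fH$ be a splitting structure for $X$.
\begin{enumerate}
\item The space $X$ is countably tight.
\item For $N\prec\fH$ and $x\in X$ there is exactly one point $r_N(x)\in X_N$ such that $g(r_N(x))=g(x)$ for all $g\in C(X)\cap N$. The map $r_N\colon X\to X_N$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in\overline Z$, and take a countable $M\prec\fH$ containing $x$ and $Z$. Suppose that $x\notin\overline{Z\cap M}$. Choose $f\in C(X)$ equal to $3$ at $x$ and to $0$ on $Z\cap M$, and then $g\in C(X)\cap M$ with $|f-g|\leq1$ on $X\cap M$. We have $g\leq1$ on $Z\cap M$, hence on $Z$ by elementarity, hence at $x$. But $g(x)\geq2$, a contradiction.

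(2) Take finitely many $g_i\in C(X)\cap N$ and rational open intervals $I_i\ni g_i(x)$. By elementarity some $z\in X\cap N$ has $g_i(z)\in I_i$ for all $i$. Thus the closed sets
\[
\{z\in X_N:|g(z)-g(x)|\leq\e\},\qquad g\in C(X)\cap N,\ \e>0,
\]
have the finite intersection property, and existence follows by compactness.

For uniqueness, let $y\neq z$ be points of $X_N$. By (1) there is a countable $M\prec\fH$ with $M\subseteq N$ and $y,z\in X_M$. Choose $f\in C(X)$ with $f(y)=3$ and $f(z)=0$, and $g\in C(X)\cap M$ with $|f-g|\leq1$ on $X\cap M$, hence on $X_M$. Then $g\in N$ and $g(y)\neq g(z)$.

Finally, $r_N$ is a map into a compact space whose graph is closed, so it is continuous.
\end{proof}

\section{Proof of Theorem~\ref{T.1}}

A set of countable subsets of $H_\theta$ is \emph{stationary} if it contains an elementary submodel of every expansion of $(H_\theta,\in)$ in a countable language. This is equivalent to meeting every club (see \cite[Chapter~8]{Je}). An \emph{$\in$-chain} is an increasing continuous sequence $(M_\alpha)_{\alpha<\omega_1}$ of countable elementary submodels of $H_\theta$ with $M_\alpha\in M_{\alpha+1}$ for all $\alpha$. We use the principle of stationary reflection to internally approachable sets, in the following form.

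\begin{enumerate}
\item[(R)] For every regular $\theta\geq\aleph_2$ and every stationary $S\subseteq[H_\theta]^{\aleph_0}$, some $\in$-chain $(M_\alpha)_{\alpha<\omega_1}$ has $M_\alpha\in S$ for stationarily many $\alpha$.
\end{enumerate}

Martin's Maximum implies (R) by a theorem of Foreman, Magidor and Shelah \cite[Theorem~13]{FMS}; see also \cite{FJ} for the treatment by $\in$-chains. The corresponding fact for the Levy collapse is well known (cf.\ \cite[Proposition~3.1]{FM}), and we recall the usual argument.

\begin{prop}\label{P.R}
If $\kappa$ is supercompact and $G$ is generic for $\bbP=\Coll(\aleph_1,{<}\kappa)$, then \textup{(R)} holds in $V[G]$.
\end{prop}

\begin{proof}
In $V[G]$ fix $\theta$ and $S$, and a bijection $b$ from a cardinal $\mu$ onto $H=H_\theta$. In $V$ take an elementary $j\colon V\to W$ with critical point $\kappa$, $j(\kappa)>\mu$ and ${}^\mu W\subseteq W$. Since $\bbP$ is $\kappa$-cc, $W[G]$ is closed under $\mu$-sequences in $V[G]$, so it contains $H$, $S$ and $b$.

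We have $j(\bbP)\cong\bbP\times\bbQ$, where $\bbQ$ is $\sigma$-closed in $W[G]$ and collapses $\mu$ to $\aleph_1$. If $K$ is $\bbQ$-generic over $V[G]$, then $j$ lifts to an elementary $j\colon V[G]\to W[G][K]$ (\cite[Proposition~9.1]{Cu}). The map $j\rs H$ belongs to $W[G][K]$, because $j\rs\mu\in W$ and $j(b(\xi))=j(b)(j(\xi))$.

Work in $W[G][K]$. As $\bbQ$ is $\sigma$-closed, $S$ is still stationary and $H$ still contains all of its countable subsets. Since $|H|=\aleph_1$, the set $H$ is the union of an $\in$-chain $(M_\alpha)$ of elementary submodels of $H$, and $M_\alpha\in S$ for stationarily many $\alpha$. Each $M_\alpha$ is countable in $V[G]$, so $j(M_\alpha)=j[M_\alpha]$. Hence $(j(M_\alpha))_{\alpha<\omega_1}$ is an $\in$-chain that witnesses (R) for $j(\theta)$ and $j(S)$. By elementarity, $V[G]$ has a witness for $\theta$ and $S$.
\end{proof}

The remaining two lemmas are theorems of ZFC. The first takes the place of \cite[Lemma~3.2]{FM}.

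\begin{lemma}\label{L.chain}
Suppose that the continuous images of $X$ of weight at most $\aleph_1$ are Corson, and that $(M_\alpha)_{\alpha<\omega_1}$ is an $\in$-chain whose union $N$ contains $X$. Then $M_\alpha$ splits $X$ for club many $\alpha$.
\end{lemma}

\begin{proof}
Write $C=C(X)$. The image $Y$ of $X$ under the evaluation map $q\colon X\to\bbR^{C\cap N}$ has weight at most $\aleph_1$, so it is Corson. By the Stone--Weierstrass theorem, $h\mapsto h\circ q$ maps $C(Y)$ onto the algebra $\overline{C\cap N}$. By Lemma~\ref{L.generators}, this algebra is generated by a point-countable family $\cA$.

Let $\cA_\beta$ be the set of those $a\in\cA$ that are nonzero somewhere on $X\cap M_\beta$. It is a countable subset of $\overline{C\cap N}$, so $\cA_\beta\subseteq\overline{C\cap M_{\varphi(\beta)}}$ for some $\varphi(\beta)<\omega_1$. The limit ordinals $\alpha$ that are closed under $\varphi$ and satisfy $X\in M_\alpha$ form a club. For such $\alpha$,
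\[
\textstyle\cA_\alpha=\bigcup_{\beta<\alpha}\cA_\beta\subseteq\overline{C\cap M_\alpha},
\]
and the other members of $\cA$ vanish on $X\cap M_\alpha$. Lemma~\ref{L.algebra} gives first $\cA\subseteq A_{M_\alpha}$ and then $C\cap N\subseteq A_{M_\alpha}$. Since $M_\alpha\in N$, the set $C\setminus A_{M_\alpha}$ belongs to $N$. It has no element in $N$, so by elementarity it is empty.
\end{proof}

The second is the main implication in Bandlow's characterization.

\begin{lemma}\label{L.embedding}
If $X$ has a splitting structure $\fH$, then $X$ is Corson.
\end{lemma}

\begin{proof}
We show by induction on $|N|$ that $X_N$ is Corson for every $N\prec\fH$. The case $N=\fH$ is the lemma. If $N$ is countable, then by Lemma~\ref{L.retraction}(2) the countable set $C(X)\cap N$ separates the points of $X_N$, and $X_N$ embeds into~$\bbR^\omega$.

Suppose that $\lambda=|N|$ is uncountable. Take an increasing continuous chain $(N_\alpha)_{\alpha\leq\lambda}$ of elementary submodels of $\fH$ with $N_\lambda=N$ and $|N_\alpha|<\lambda$ for $\alpha<\lambda$. Write $X_\alpha=X_{N_\alpha}$, and $x_\alpha=r_{N_\alpha}(x)$ for $x\in X_N$. Note that $x_\lambda=x$. By the inductive hypothesis there are embeddings $e_\alpha\colon X_\alpha\to\Sigma(\Gamma_\alpha)$ for $\alpha<\lambda$, and we may take the sets $\Gamma_\alpha$ to be disjoint. Put $\Gamma=\Gamma_0\cup\bigcup_{\alpha<\lambda}\Gamma_{\alpha+1}$. Since $X_\alpha\subseteq X_{\alpha+1}$, the formula
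\[
e(x)=\Bigl(e_0(x_0),\ \bigl(e_{\alpha+1}(x_{\alpha+1})-e_{\alpha+1}(x_\alpha)\bigr)_{\alpha<\lambda}\Bigr)
\]
defines a continuous map $e\colon X_N\to\bbR^\Gamma$. By compactness, it suffices to check that $e$ is injective and takes values in $\Sigma(\Gamma)$.

Suppose that $e(x)=e(y)$. We prove $x_\alpha=y_\alpha$ by induction on $\alpha\leq\lambda$. For $\alpha=0$ and at successor steps this follows from the formula and the injectivity of the maps $e_\alpha$. If $\alpha$ is a limit, then each $g\in C(X)\cap N_\alpha$ lies in some $N_\beta$ with $\beta<\alpha$, so $g(x)=g(x_\beta)=g(y_\beta)=g(y)$. Hence $x_\alpha=y_\alpha$. For $\alpha=\lambda$ we obtain $x=y$.

Each block of $e(x)$ has countable support, and the block in $\bbR^{\Gamma_{\alpha+1}}$ is zero unless $\alpha$ belongs to
\[
J=\{\alpha<\lambda:x_{\alpha+1}\neq x_\alpha\}.
\]
Suppose that $J$ is uncountable, and let $\delta\leq\lambda$ be the supremum of its first $\omega_1$ elements. Since $X$ is countably tight and $\delta$ has cofinality $\omega_1$, the point $x_\delta\in\overline{X\cap N_\delta}$ lies in $X_\beta$ for some $\beta<\delta$. If $\beta\leq\alpha<\delta$, then $x_\delta\in X_\alpha$ and every function in $C(X)\cap N_\alpha$ has the same value at $x_\delta$ as at $x$. By uniqueness, $x_\alpha=x_\delta$. Thus $J$ misses $[\beta,\delta)$, contrary to the choice of $\delta$. Therefore $J$ is countable and $e(x)\in\Sigma(\Gamma)$.
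\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.1}]
If $X$ is Corson, then so is each of its continuous images, by Lemmas~\ref{L.image} and~\ref{L.embedding}.

Conversely, suppose that the continuous images of $X$ of weight at most $\aleph_1$ are Corson. Let $S$ be the set of countable $M\prec H_\theta$ that contain $X$ and do not split $X$. Either hypothesis of the theorem implies (R), so Lemma~\ref{L.chain} shows that $S$ is not stationary. Take an expansion of $(H_\theta,\in)$ in a countable language with no elementary submodel in $S$, and add a constant for $X$. This is a splitting structure for $X$, and $X$ is Corson by Lemma~\ref{L.embedding}.
\end{proof}

\section{Concluding remarks}

Our notion of splitting agrees with that of \cite[Lemma~2.5]{FM} and with Bandlow's condition, which ask that $C(X)\cap M$ separate the points of $X_M$. One implication was seen in the proof of Lemma~\ref{L.retraction}, and the other is the Stone--Weierstrass theorem applied to $X_M$. For a related decomposition of Banach spaces by elementary submodels, see \cite[\S 3.1]{Ku}.

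Farah and Magidor ask whether Theorem~\ref{T.1} has an analogue for Eberlein compacta. The present argument does not address this. Countable tightness limits the number of nonzero blocks of $e(x)$ in Lemma~\ref{L.embedding}, but it says nothing about their size.

\end{document}
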